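# Gay's three-handle cobordism is a cut of the trivial cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gay constructed a symplectic cobordism from a twisting thickened torus to two solid tori that contains a chain of spheres of square zero. We give a short, self-contained proof of his theorem at full strength. We start from the trivial cobordism and cut overlapping notches into its top. The bottom, the sides and the Liouville field along them are never touched, and the floors of the notches form the chain.

## 1. The theorem

Angles take values in $S^1=\mathbb R/2\pi\mathbb Z$. Let $M_c=[0,c]\times S^1\times S^1$, with coordinates $(t,x,y)$. Let $T_{1/2}=S^1\times D^2$, with points $(\alpha,\sqrt{2p}\,e^{iq})$, $0\le p\le\frac12$. Their contact structures are $\xi_c=\ker\beta$ and $\eta_{1/2}=\ker\eta$, where
$$\beta=\sin\pi t\,dx+\cos\pi t\,dy,\qquad \eta=\cos\pi p\,d\alpha+\sin\pi p\,dq .$$

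A *cobordism with sides* is a compact manifold with corners whose boundary consists of a bottom, a top, and sides $[0,1]\times\partial(\text{bottom})$ joining them.

**Theorem** (Gay [G, Theorem 1]). *For every integer $k\ge2$ there is a connected cobordism with sides $X$ from $M_{k+1/2}$ to $T_{1/2}\sqcup T_{1/2}$, with a symplectic form $\omega$ and embedded 2-spheres $S_1,\dots,S_{2k-2}$, such that:*

**(a)** *Each $S_i$ is symplectic, and all intersections between the $S_i$ are positive.*

**(b)** *$S_i\cdot S_{i+1}=1$, and $S_i\cdot S_j=0$ unless $|i-j|=1$.*

**(c)** *There is a nowhere-zero Liouville field $V$ near the bottom and sides. It points inward along the bottom, is tangent to the sides, and induces $\xi_{k+1/2}$ on the bottom.*

**(d)** *On each top component, $\omega$ is positive on $\eta_{1/2}$, and $\eta_{1/2}=\ker(\iota_V\omega|_{T_{1/2}})$ near $\partial T_{1/2}$.*

## 2. Previous work and what is new

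Gay's proof is the only proof of the full statement that I know. It extends an example of Eliashberg [E] and uses Symington's toric methods [S]. It has five stages.

1. Remove a neighbourhood of a Lagrangian torus from $S^2\times S^2$ and pass to an infinite cyclic cover.
2. Carve out a bottom, sides and top using six marked points, whose positions depend on the parity of $k$.
3. Lift a radial field to get $V$, compute the contact structure on the bottom, and identify it with $\xi_{k+1/2}$.
4. Read off the spheres and solid tori from toric geometry.
5. Construct contact structures on the top. This is done by interpolating between radial fields with different centres, subject to a monotone turning condition, and lifting the results to non-Liouville fields.

Later work gave other routes to Gay's *corollaries*. Wendl [W] reproved and generalized them using symplectic round handles. Massot, Niederkrüger and Wendl [MNW] constructed a cobordism that blows down a Giroux domain, of which $M_1$ is the basic example. To my knowledge neither paper proves the theorem with its chain of $2k-2$ spheres. Chains of spheres with closed concave boundary are built in [MNRSTW, MS] by gluing moment images.

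**The new point** is that the whole cobordism comes from one operation on the *trivial* cobordism: symplectic cuts that are allowed to overlap. This has three consequences.

- Stages 1–3 disappear. There is no auxiliary closed manifold and no covering space. The bottom, the sides and $V$ are present from the start.
- The top is what remains of the original top. Stage 5 reduces to choosing one monotone function, and domination holds because two vectors lie in the same quadrant.
- No toric theory, handle attachment theorem or classification result is used.

The cut is Lerman's [L], in the form Symington calls boundary reduction [S]. A single notch has the same effect on the top as the handles of [W, MNW], which suggested this approach. The resulting orbit space has the same combinatorics as Gay's polygon, and the two slopes used below correspond to his.

## 3. Proof

We need only the simplest case of a cut. Give $[-1,1]\times S^1$ coordinates $(h,\theta)$, and collapse each boundary circle to a point. Near either new point use the complex coordinate
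$$w=\sqrt{2(1-|h|)}\;e^{i\theta}.$$
In this coordinate $h$ is smooth, and $dh\wedge d\theta$ is the standard area form up to sign. So the quotient is a symplectic 2-sphere, which we call $\Sigma$.

### Step 1. The construction, and (c)

Take the trivial cobordism
$$W=[\tfrac14,4]\times M_{k+1/2},\qquad \omega=d(r\beta),\qquad V=r\partial_r ,$$
where $r$ is the first coordinate. Then $\iota_V\omega=r\beta$.

Introduce new angles by $x=\theta_1+\theta_2$ and $y=-\theta_1-2\theta_2$, a substitution of determinant $-1$. This gives
$$r\beta=h_1\,d\theta_1+h_2\,d\theta_2,\qquad h_j=r(\sin\pi t-j\cos\pi t).$$
Conversely,
$$(r\cos\pi t,\ r\sin\pi t)=(h_1-h_2,\ 2h_1-h_2).\tag{1}$$
So $(h_1,h_2)$ can replace $(r,t)$ as coordinates over any $t$-interval shorter than $2$, and $\omega=dh_1\wedge d\theta_1+dh_2\wedge d\theta_2$.

Put $t_j=\frac1\pi\arctan j$ and $I_j=[t_j,\,t_j+k]$. Then $0<t_1<t_2<\frac12$, and $h_j$ vanishes over both endpoints of $I_j$.

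> **Definition of $X$.** For $j=1,2$, in the part of $W$ where $t\in I_j$, delete the points with $|h_j|>1$ and collapse each $\theta_j$-circle with $|h_j|=1$ to a point.

In the $(t,r)$-rectangle this removes $2k$ notches from the top edge, one for each arch of $|h_j|$ over $I_j$.

Since $h_j=0$ over the endpoints of $I_j$, the $j$-th cut does nothing near them. Hence the deleted set is open and the identifications form a closed relation, so $X$ is compact and Hausdorff.

Locally, $W$ lies in the symplectic product of two cylinders, with coordinates $(h_1,\theta_1)$ and $(h_2,\theta_2)$. Where the $j$-th cut acts, it replaces the $j$-th factor by $\Sigma$, whose coordinate near a pole we call $w_j$. The two cuts act on different factors, so they are compatible where they overlap. These product charts make $X$ smooth and symplectic. Step 3 checks that its top is a smooth boundary face.

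On the bottom, $|h_j|\le3r=\frac34$. On the sides, $t\notin I_1\cup I_2$. So a neighbourhood of the bottom and sides is unchanged, and (c) is inherited from $W$. Decreasing $r$ joins every point to the bottom, so $X$ is connected.

### Step 2. The spheres: (a) and (b)

Over $I_1\cap I_2=[t_2,\,t_1+k]$, a point survives exactly when $(h_1,h_2)$ lies in the square $[-1,1]^2$. By (1), this forces
$$r\le\sqrt{13}<4.\tag{2}$$

Also by (1), each value of $t$ determines a ray from the origin in the $(h_1,h_2)$-plane. The ray turns monotonically, by half a turn when $t$ increases by $1$. At $t=\frac12$ it passes through the corner $(1,1)$.

So, as $t$ runs through $[\frac12,k-\frac12]\subset\operatorname{int}(I_1\cap I_2)$, the point where the ray leaves the square traverses $2k-2$ whole edges in succession. Let $S_i$ be the part of $X$ over the $i$-th edge traversed, with $t$ in the corresponding subinterval. It misses the bottom and sides by Step 1, and the top by (2).

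If the edge is $h_1=\pm1$, then a neighbourhood of $S_i$ is the symplectic product $\{|w_1|<\delta\}\times\Sigma$, and $S_i=\{w_1=0\}$. The case $h_2=\pm1$ is symmetric. So $S_i$ is a symplectic sphere of square zero.

Consecutive spheres meet only in the point over their common corner. There they are the two axes of a symplectic product of discs, so they meet transversally and positively. Non-consecutive spheres lie over disjoint $t$-intervals. This proves (a) and (b).

### Step 3. What remains of the top

Set $r=4$. By (2), nothing survives over $[t_2,\,t_1+k]$. Over $[0,t_2]$ only the first cut acts, and over $[t_1+k,\,k+\frac12]$ only the second. On both intervals
$$\partial_th_j=\pi r(\cos\pi t+j\sin\pi t)\ne0 .$$
In each case $h_j$ vanishes at the endpoint of $I_j$ inside the interval, and $|h_j|>1$ where the interval meets $[t_2,\,t_1+k]$.

Hence exactly one thickened torus survives at each end, with the $\theta_j$-circles of its inner boundary collapsed. Call the result $N_j$. Since $\partial_th_j\neq0$, we may use $(r,w_j,\theta_{3-j})$ as coordinates near the collapsed locus. So $N_j$ is a smooth boundary face.

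The collapsed circles have direction $\partial_{\theta_j}=\partial_x-j\partial_y$. On $N_2$, make the substitution
$$(t,x,y)\mapsto\bigl(k+\tfrac12-t,\ (-1)^ky,\ (-1)^kx\bigr),$$
which preserves $\beta$. The two components then have the same description:

> $N_j$ is $[0,b_j]\times S^1\times S^1$, where $0<b_j<\frac12$, with the circles of direction $j\partial_x-\partial_y$ collapsed at $t=b_j$. For $t<b_j$, the forms $\iota_V\omega$ and $\omega$ restrict to $4\beta$ and $4\,d\beta$.

### Step 4. Identifying $N_j$ with $T_{1/2}$, and (d)

Put $\alpha=x+jy$ and $q=y$. The collapsed circles are now the $q$-circles, and
$$\beta=\sin\pi t\,d\alpha+(\cos\pi t-j\sin\pi t)\,dq.\tag{3}$$
Choose a decreasing diffeomorphism $p\colon[0,b_j]\to[0,\frac12]$ such that

- near $t=0$, $\pi p(t)$ is the polar angle of the vector $(\sin\pi t,\ \cos\pi t-j\sin\pi t)$;
- near $t=b_j$, $p=1-|h_j|$.

This is possible because the first germ has $p(0)=\frac12$ and $p'(0)=-1$, while the second has $p(b_j)=0$ and $p'(b_j)<0$.

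Then $(\alpha,\sqrt{2p}\,e^{iq})$ is a diffeomorphism $N_j\to T_{1/2}$. This is clear away from the core. Near the core it equals $(\theta_2,\,w_1e^{2i\theta_2})$ for $j=1$ and $(\theta_1,\,w_2e^{i\theta_1})$ for $j=2$, up to a sign in the first entry and complex conjugation in the second.

By (3) and the choice of $p$, the form $\eta$ is a positive multiple of $\beta$ near $t=0$. This is the boundary condition in (d).

For domination, write $\eta=A\,dx+B\,dy$, where
$$A=\cos\pi p\ge0,\qquad B=j\cos\pi p+\sin\pi p>0 .$$
Away from the core,
$$\eta\wedge\omega=4\pi\,(A\sin\pi t+B\cos\pi t)\;dt\wedge dx\wedge dy,\qquad \eta\wedge d\eta=-\pi p'(t)\;dt\wedge dx\wedge dy .$$
Both coefficients are positive on the closed interval $[0,b_j]$, because $b_j<\frac12$. By continuity, $\eta\wedge\omega$ is a positive multiple of $\eta\wedge d\eta$ on all of $N_j$, including the core. That is, $\omega$ is positive on $\eta_{1/2}$.

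Finally, $\beta\wedge d\beta=\pi\,dt\wedge dx\wedge dy$ gives the boundary orientation of the top, so $\eta_{1/2}$ is a positive contact structure there. This proves (d), and the theorem. $\blacksquare$

## 4. Remarks

**Why the slopes 1 and 2.** At $t=0,\ t_1,\ t_2,\ \frac12$, the contact planes meet the tori $\{t\}\times S^1\times S^1$ in the directions
$$(1,0),\quad(1,-1),\quad(1,-2),\quad(0,-1).$$
Each consecutive pair is a basis of $\mathbb Z^2$. The middle pair makes the two cuts act on separate factors. The outer pairs make the two solid tori copies of $T_{1/2}$.

**Meridians.** The statement in [G] leaves the meridians of the top unspecified. Here they are part of the definition. In the original coordinates $(x,y)$, they are the classes $(1,-1)$ at $t=0$ and $(1,-2)$ at $t=k+\frac12$.

**Applications need no gluing.** Suppose a cooriented contact 3-manifold $Y$ contains $(M_{k+1/2},\xi_{k+1/2})$. Extend $\beta$ to a contact form on $Y$. The cuts stay away from the sides, so they can be made directly in $[\frac14,4]\times Y$. This gives a cobordism with the properties used in the corollaries of [G].
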